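# The Couwenberg–Heckman–Looijenga theorem by analytic continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couwenberg, Heckman and Looijenga proved that a hyperbolic Dunkl system satisfying the Schwarz condition along hyperplanes and certain lines has a lattice as holonomy group, and that its developing map identifies a quotient of the finite holonomy locus with an arrangement complement in a ball quotient. We give a short proof of the full theorem. Instead of constructing the metric completion, we continue the inverse of the developing map to the whole ball. Any obstruction would produce a nonconstant subharmonic function on the arrangement complement, and a Liouville theorem excludes this. There is no induction on dimension, and normal forms are needed only at generic points of divisors.

## 1. Introduction

### 1.1. The theorem

Let $V$ be a complex inner product space of dimension $n+1\ge2$, let $\mathcal H$ be a finite set of linear hyperplanes, and let $V^\circ$ be the complement of their union. For $H\in\mathcal H$, let $\phi_H$ be a defining linear form of norm one, and let $H^\circ$ be the set of points of $H$ lying on no other member of $\mathcal H$. Write $\pi_L$ for the orthogonal projection with kernel $L$.

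A *flat* is the intersection of a nonempty subset of $\mathcal H$. A flat $L$ is *irreducible* if the lines $H^\perp$, $H\supset L$, cannot be divided into two nonempty families whose spans meet only in $0$. We assume that $0$ is an irreducible flat. Weights $\kappa_H\in(0,1)$ define a *Dunkl system* if the connection

$$\nabla=d-\Omega,\qquad \Omega=\sum_H\kappa_H\pi_H\,d\log\phi_H,$$

on the tangent bundle of $V^\circ$ is flat.

For an irreducible flat put $\kappa_L=(\operatorname{codim}L)^{-1}\sum_{H\supset L}\kappa_H$. If $1-\kappa_L=p/q\neq0$ in lowest terms with $q>0$, let $G_L$ be the group that acts trivially on $L$ and by the $|p|$-th roots of unity on $L^\perp$. We say that $L$ satisfies the *Schwarz condition* if $\kappa_L=1$, or if $\kappa_L\ne1$ is rational and $G_L$ preserves the weighted arrangement.

The *Schwarz symmetry group* $G$ is generated by the $G_L$ that preserve the weighted arrangement. It is finite: an element preserving each $H^\perp$ is scalar by irreducibility, and the determinants lie in a finite group.

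Let $E$ be the Euler vector field. A parallel hermitian form $h$ is *admissible of hyperbolic type* if it has signature $(n,1)$ and $h(E,E)<0$ everywhere. Given such a form, we use the following notation.

* $\Gamma$ is the monodromy group of $\nabla$, and $\widetilde{V^\circ}\to V^\circ$ is the associated $\Gamma$-cover.
* $(A,h)$ is the space of parallel vector fields on $\widetilde{V^\circ}$. We put $\mathbb L=\{a\in A:h(a,a)<0\}$ and $\mathbb B=\mathbb P(\mathbb L)$.
* $P:V\to A$ is the parallel trivialization at a variable point, and $f=P(E):\widetilde{V^\circ}\to\mathbb L$. By §2, $f$ is the developing map up to a constant factor, and $\Gamma$ is its holonomy group.
* $V^f\subset V$ is the open set of points with finite local holonomy, and $\widetilde{V^f}\to V^f$ is the normal ramified $\Gamma$-cover extending $\widetilde{V^\circ}$.

A *special line* is a one-dimensional irreducible flat $L$ with $\kappa_L>1$. As one approaches $L$ generically, the limits of $[f]$ fill open pieces of the hyperplanes in one $\Gamma$-orbit (§2). These are the *special hyperplanes*. Let $\mathbb L^-$ and $\mathbb B^-$ be the complements of all special hyperplanes in $\mathbb L$ and $\mathbb B$.

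**Theorem** ([CHL, Theorem 6.2]). *Suppose that a Dunkl system with weights in $(0,1)$ has an admissible form of hyperbolic type, and that every $H\in\mathcal H$ and every special line satisfies the Schwarz condition. Then:*

1. *Every irreducible flat satisfies the Schwarz condition.*
2. *The special hyperplanes are locally finite in $\mathbb L$, and $f$ induces a $\Gamma$-equivariant isomorphism $G\backslash\widetilde{V^f}\to\mathbb L^-$.*
3. *$\Gamma$ is discrete and of finite covolume in $\mathrm U(h)$.*
4. *$f$ induces an isomorphism of normal analytic spaces $G\backslash V^f\to\Gamma\backslash\mathbb L^-$.*

*Thus $\mathbb P(G\backslash V^f)\cong\Gamma\backslash\mathbb B^-$ is a hyperbolic orbifold with completion $\Gamma\backslash\mathbb B$.*

### 1.2. Earlier proofs, and what is new

The Lauricella case is due to Deligne and Mostow [DM, M], who used geometric invariant theory; see [L] for an exposition. Thurston [Th] proved it by showing that the metric completion is a cone manifold, and that the orbifold condition can then be tested in real codimension two; see also [Sc].

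The general proof in [CHL] first develops normal forms at the multiple crossings of iterated blow-ups, and a theory of transversal and longitudinal Dunkl systems. It then proves a signature theorem and two elliptic uniformization theorems, each by induction on dimension, and a parabolic uniformization theorem. Finally it extends the developing map from a real-oriented blow-up to a Borel–Serre extension of the ball, and shows that its Stein factor is a covering. Shen [Sh], building on the local analysis of [CHL], extended Thurston's cone manifold description to Dunkl systems. De Borbon and Panov [BP] describe the completion in the unitary case. All these approaches determine the geometry near strata of every codimension.

What is new here is the proof, which needs none of that machinery. It has three steps.

* The local inverses of $f$, taken modulo $G$, have a domain of meromorphic existence $X$ over $\mathbb B$. By the Levi–Oka theorem, $X$ is Stein.
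* If $X\neq\mathbb B$, a function of the distance to the boundary of $X$ is subharmonic and nonconstant (§4). It descends to $\mathbb P(V^\circ)$.
* Such a function must be constant (§3). It is bounded along the divisors where the Schwarz condition is assumed, and all other boundary divisors have zero volume.

So $f$ has a global meromorphic inverse modulo $G$, and the four assertions are read off from it (§5). Cusps and contracted divisors are handled by the same dominated convergence argument.

No result of [CHL] is assumed. Section 2 rederives the generic-point case of their local normal form. Lemma 4.1(a) is an estimate of the kind introduced by Takeuchi [Ta], and Step 4 of §5 uses Poincaré's construction of automorphic functions. Both are proved here.

### 1.3. Classical results used

**(A) Fuchsian normal form** [IY, §16]. Let $\varpi$ be a projection, $\kappa>0$, and $B(t)$ a holomorphic matrix. Every invertible solution of $tP'=-P(\kappa\varpi+tB(t))$ near $0$ has the form
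$$P=P_0(1+N\log t)\,t^{-\kappa\varpi}U(t).$$
Here $P_0$ and $N=\varpi N(1-\varpi)$ are constant, $N=0$ unless $\kappa\in\mathbb Z$, and $U$ is holomorphic with $U(0)=1$.

**(B) Wonderful compactification** [DP]. The manifold $M=\mathbb P(V^\circ)$ has a smooth compactification $Y\to\mathbb P(V)$ with simple normal crossing boundary. The boundary components $D_L$ are indexed by the irreducible flats $L\ne0$. Near a generic point of $D_L$, the space $Y$ is the blow-up of $\mathbb P(V)$ along $\mathbb P(L)$.

**(C) Schwarz lemma** [K]. A holomorphic map from a polydisc to $\mathbb B$ pulls the hyperbolic metric back to a form bounded by a constant times the product Poincaré metric.

**(D) Stein domains** [JP, KS]. A *Riemann domain* over a complex manifold is a connected complex manifold with a local biholomorphism to it. The domain of existence over $\mathbb B$ of a finite family of meromorphic germs is Stein (Levi–Oka). So is the complement of a hypersurface in a Stein manifold. On a Stein Riemann domain over a vector space, let $R_v(x)$ be the supremum of the $R$ for which the disc $\{a+\lambda v:|\lambda|<R\}$ lifts through $x$, where $a$ is the image of $x$. Then $-\log R_v$ is plurisubharmonic (Hartogs).

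**(E) Extension and open mapping** [GR1, GR2]. A plurisubharmonic function on a manifold extends across a hypersurface near which it is locally bounded above, and across any analytic set of codimension $\ge2$. A holomorphic map from a normal space to a Stein manifold extends across any analytic set of codimension $\ge2$. A holomorphic map with discrete fibres between connected normal spaces of equal dimension is open; if injective, it is an open embedding.

From now on the hypotheses of the theorem are in force. In particular all $\kappa_L$ are rational. Put $dd^c=\frac i2\partial\bar\partial$ and $u(a)=-\log(-h(a,a))$ for $a\in\mathbb L$. Then $\omega=dd^cu$ descends to the hyperbolic Kähler form on $\mathbb B$. We also write $u=-\log(-h(E,E))$ for the induced function on $V^\circ$, and $\omega$ for the induced form on $M$. The letter $C$ denotes various positive constants.

## 2. The developing map at a generic point of a divisor

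Fix an irreducible flat $L$ and write $\kappa=\kappa_L$. Substitute $z=x+ty$, with $t$ small and $s=(x,y)\in L\times L^\perp$ near a *generic* point. This means that $\phi_H(x)\ne0$ for $H\not\supset L$ and $\phi_H(y)\neq0$ for $H\supset L$. Then $\Omega=K\,dt/t+\Omega'$, where $K=\sum_{H\supset L}\kappa_H\pi_H$ and

$$\Omega'=\sum_{H\supset L}\kappa_H\pi_H\,d\log\phi_H(y)+\sum_{H\not\supset L}\kappa_H\pi_H\,d\log\phi_H(x+ty)$$

is holomorphic.

Flatness says that $\Omega\wedge\Omega=0$. Taking the residue shows that $K$ commutes with $\Omega'|_{t=0}$. The forms $d\log\phi_H(y)$ are linearly independent over $\mathbb C$, so $K$ commutes with $\pi_H$ for every $H\supset L$. Thus these $H^\perp$ are eigenlines of $K$, and by irreducibility they have the same eigenvalue. Taking traces gives $K=\kappa\pi_L$.

For $L=0$ this yields $\nabla_vE=v-\sum_H\kappa_H\pi_Hv=cv$, where $c=1-\kappa_0$. Hence

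$$df=cP\,dz,\qquad Ef=cf.\tag{1}$$

Now let $L\neq0$. Apply (A) to the equation $dP=-P\Omega$ at one value of $s$, and then transport in the $s$-directions at fixed $t$. This transport is governed by $\Omega'$, so it is holomorphic also at $t=0$, where it commutes with $\pi_L$. Identify $V$ with $A$ by $P_0$, and write $A=A_0\oplus A_1$ for the decomposition $L\oplus L^\perp$. We obtain

$$P=(1+N\log t)\,t^{-\kappa\pi_L}U(t,s),\tag{2}$$

where $U$ is holomorphic and invertible, and $U(0,s)$ preserves $A_0$ and $A_1$. The monodromy $T\in\Gamma$ around $t=0$ is $1+2\pi iN$ if $\kappa\in\mathbb Z$. Otherwise it is $1$ on $A_0$ and $e^{-2\pi i\kappa}$ on $A_1$.

It follows that $c\ne0$. Otherwise $\alpha=h(\cdot,E)$ would be a parallel holomorphic form, so $\alpha=\xi\circ P$ for a $\Gamma$-invariant $\xi\in A^*$. For $L=H$, invariance under $T$ gives $\xi|_{A_1}=0$, so $\alpha=\xi\circ U$ is holomorphic across $H^\circ$. Thus $\alpha$ extends to $V$. But then the nonzero constant $\alpha(E)$ would vanish at the origin.

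Write $U(t,s)(x+ty)=F_0+tF_1$, with $F_i(t,s)\in A_i$ holomorphic. By (2),

$$f=F_0+t^{1-\kappa}F_1+\log t\cdot NF_0,\tag{3}$$

and (1) becomes

$$dF_0+d(t^{1-\kappa}F_1)+NF_0\frac{dt}t=c\,t^{-\kappa\pi_L}U\,(dx+t\,dy+y\,dt).$$

Comparing components, we find that on $t=0$

$$F_0=Ux,\qquad dF_0=cU\,dx,\qquad \partial_yF_1=cU|_{L^\perp},\qquad
cUy=\begin{cases}(1-\kappa)F_1&\text{if }\kappa\ne1,\\ NF_0&\text{if }\kappa=1.\end{cases}\tag{4}$$

When $\kappa\neq1$, write $1-\kappa=p/q$ as before, and put $t=\tau^q$ and $\sigma=\tau^{|p|}$. If $\kappa<1$, set $e=0$ and $\hat f=f$. If $\kappa>1$, set $e=1$ and $\hat f=\sigma f$.

**Lemma 2.1.** *If $\kappa\ne1$, then $F_e(0,s)\in\mathbb L$ and $N=0$. Hence*
$$f=F_0+\tau^pF_1,\qquad \hat f=F_e+\sigma F_{1-e}.$$

*Proof.* By (3), $F_e(0,s)$ is a limit of negative vectors. By (4), these limits fill an open subset of $A_e\setminus\{0\}$. If one of them were null, it would be a local maximum of $h(a,a)$ on $A_e$. Then $h|_{A_e}$ would be negative semidefinite and degenerate, so $A_e$ would be an isotropic line.

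For $\kappa<1$ this is impossible: $A_0$ and $A_1$ are distinct eigenspaces of the unitary map $T$, hence orthogonal and nondegenerate. For $\kappa>1$ it is impossible because $L\notin\mathcal H$, so $\dim A_1\ge2$.

If $\kappa$ is an integer $\geq 2$, the unipotent map $T$ therefore fixes a negative vector of $A_1$. So it lies in a compact group, and $N=0$. ∎

For $\kappa>1$, the space $A_1$ is thus spanned by the limits of $[f]$. The generic $s$ form a connected set, so the spaces $A_1$ attached to $L$ form one $\Gamma$-orbit. When $L$ is a line, these are the special hyperplanes.

Taking $L=H$ shows that the plurisubharmonic function $u$ is bounded near each point of $H^\circ$. By (E) it is bounded above near $0\in V$. Since $u(\lambda z)=u(z)-2c\log|\lambda|$, we conclude that

$$c<0.\tag{5}$$

**Lemma 2.2.** *Let $L$ be a hyperplane or a special line. Then $\hat f$ is a holomorphic function of $(\sigma,s)$. At $\sigma=0$ it is a local isomorphism to $\mathbb L$ in the variables $(\sigma,x)$ for a hyperplane, and in the variables $(\sigma,y)$ for a special line.*

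*Proof.* Let $\zeta^p=1$. The map $\tau\mapsto\zeta\tau$ covers an element of $G_L$, which preserves $\nabla$ and $E$. So $\hat f(\zeta\tau,s)=\gamma\hat f(\tau,s)$ for a constant $\gamma\in\mathrm{GL}(A)$, and $\gamma^p=1$.

Setting $\tau=0$ shows that $\gamma$ is the identity on $A_e$. Reducing modulo $A_e$, dividing by $\sigma$ and setting $\tau=0$ shows that it is the identity on the line $A/A_e$. A unipotent map of finite order is trivial, so $\gamma=1$. This proves the first claim.

By (4), the derivative in $x$ (respectively $y$) is an isomorphism onto $A_e$. The derivative in $\sigma$ is $F_{1-e}\neq0$ modulo $A_e$. ∎

Call $D_L$ *thick* if $L$ is a hyperplane or a special line, and *thin* otherwise.

**Lemma 2.3.** *At a generic point of a thin divisor, the coefficients of $\omega^{n-1}$ in a logarithmic coframe tend to zero.*

*Proof.* Restricting $x$ and $y$ to affine hyperplanes not through the origin makes $(t,s)$ coordinates on $Y$, with $D_L=\{t=0\}$. It suffices to show that the matrix of $\omega$ in the coframe $(dt/t,ds)$ extends continuously to $t=0$, with rank at most $n-2$ there.

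If $\kappa\ne1$, Lemma 2.1 shows that $[f]$ extends holomorphically in $(\tau,s)$, with values in $\mathbb B$, and maps $\{\tau=0\}$ into $\mathbb P(A_e)$. Since $dt/t=q\,d\tau/\tau$, the limit exists and has rank at most $\dim A_e-1\le n-2$.

If $\kappa=1$, then $L\notin\mathcal H$, so $n\ge2$. As $1+2\pi iN$ is unitary and $N^2=0$, the map $N$ is self-adjoint and its image is isotropic. So $N=\pm h(\cdot,a)a$ for some null vector $a$. Put $F=F_0+F_1$. By (4), $h(F,a)\neq0$ on $t=0$, and (3) gives

$$h(f,f)=h(F,F)\pm|h(F,a)|^2\log|t|^2.$$

Hence $\omega=-dd^c\log\bigl|\log|t|^2+b\bigr|$ for a smooth function $b$. Its coefficients are $O(1/|\log|t||)$, so the limit is zero. ∎

## 3. A Liouville theorem

The function
$$\rho=1+\sum_H\log\frac{|z|}{|\phi_H(z)|}\ \ge1$$
is an exhaustion of $M$, and $dd^c\rho$ is a positive multiple of the Fubini–Study form.

**Proposition 3.1.** *The manifold $(M,\omega)$ has finite volume. Let $v$ be a continuous subharmonic function on it with $0\le v\le C\rho$. If $v$ is bounded near almost every point of every thick divisor, then $v$ is constant.*

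*Proof.* Choose finitely many unit coordinate polydiscs in $Y$, in each of which the boundary is $\{t_1\cdots t_k=0\}$, such that the concentric polydiscs of radius $1/2$ cover $Y$. Applying (C) on the universal cover of the punctured polydisc gives

$$\omega\le C\omega_P,\qquad \omega_P=\sum_{j=1}^n\frac{i\,dt_j\wedge d\bar t_j}{|t_j|^2\log^2|t_j|}.$$

We work on the smaller polydiscs from now on. There $\omega_P^n$ is integrable, so $M$ has finite volume.

Let $\eta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The measure $\mu=dd^cv\wedge\omega^{n-1}$ is nonnegative. For $r\geq1$, integration by parts gives

$$\begin{aligned}\int\eta(\rho/r)\,\mu&=\int v\,dd^c\bigl(\eta(\rho/r)\bigr)\wedge\omega^{n-1}\\
&\le C\int_{r\le\rho\le2r}\frac v\rho\Bigl(dd^c\rho+\frac1r\,i\partial\rho\wedge\bar\partial\rho\Bigr)\wedge\omega^{n-1}.\end{aligned}\tag{6}$$

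We show that the right side tends to $0$ as $r\to\infty$. In a chart, $\rho$ differs by a smooth function from $-\sum_{j\le k}\nu_j\log|t_j|$, with integers $\nu_j\ge1$. Hence

$$dd^c\rho\le C\omega_P,\qquad i\partial\rho\wedge\bar\partial\rho\le C\omega_P+C\sum_{j\le k}\frac{i\,dt_j\wedge d\bar t_j}{|t_j|^2}.$$

The terms with $\omega_P$ contribute at most $C\int_{\rho\ge r}\omega_P^n$ to (6), and this tends to $0$. By Fubini's theorem, the $j$-th remaining term contributes at most

$$\frac Cr\int_{e^{-2r-C}\le|t|\le1/2}m(t)\,\frac{i\,dt\wedge d\bar t}{|t|^2},\qquad\text{where}\quad m(t)=\int_{\{t_j=t\}}\frac v\rho\,\omega^{n-1}.\tag{7}$$

The integrand of $m(t)$ is dominated, independently of $t$, by a multiple of the integrable Poincaré volume form in the other $n-1$ variables. As $t\to0$ it tends to zero almost everywhere. If $\{t_j=0\}$ is thick, this is because $v/\rho\to0$. If it is thin, this is Lemma 2.3.

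So $m$ is bounded, and $m(t)\to0$ by dominated convergence. Since $\log|t|$ runs over an interval of length $O(r)$, the expression (7) tends to $0$.

Thus $\mu=0$, and $v$ is harmonic. The same argument applies to $\max(v,b)$ for every constant $b$. If $v$ were nonconstant, choosing $\inf v<b<\sup v$ would give a nonconstant harmonic function that attains its minimum. ∎

## 4. Stein domains over the ball

Choose coordinates $a=(a_0,a')$ on $A$ with $h(a,a)=-|a_0|^2+|a'|^2$. Then $\mathbb B$ is the unit ball in the coordinate $a'/a_0$, and the distance from its centre is $\operatorname{artanh}|a'/a_0|$.

For a Riemann domain $X$ over $\mathbb B$ and $x\in X$, let $\delta(x)$ be the radius of the largest hyperbolic ball around the image of $x$ that lifts through $x$. If $\delta(x)=\infty$ for some $x$, then $X\to\mathbb B$ has a section and is an isomorphism. Otherwise $\delta$ is finite and locally $1$-Lipschitz.

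**Lemma 4.1.** *Let $X$ be a Stein Riemann domain over $\mathbb B$ with $\delta<\infty$, and put $w=\frac12\log(1+\coth^2\delta)$.*

*(a) We have $dd^cw\ge-C\omega$.*

*(b) There is a continuous subharmonic function $v=\chi(w)$ with $0\le v\le w$ that is constant on no open set.*

*Proof.* (a) For $a\in\mathbb L$ define a hermitian norm on $A$ by

$$\|b\|_a^2=\frac{h(b,b)}{|h(a,a)|}+\frac{2|h(b,a)|^2}{h(a,a)^2}.$$

This family is invariant under $\mathrm U(h)$ and under simultaneous scaling of $a$ and $b$. At $a=(1,0)$ it is the Euclidean norm.

The manifold $X\times_{\mathbb B}\mathbb L\cong X\times\mathbb C^\times$ is a Stein Riemann domain over $A$. At a point $(x,a)$, the largest $\|\cdot\|_a$-ball around $a$ that lifts has radius
$$R=\inf_{b\ne0}R_b\,\|b\|_a.$$
For $R<1$, the Euclidean ball of radius $R$ around $(1,0)$ projects, with convex fibres, onto $\{|a'/a_0|<R/\sqrt{1-R^2}\}$. So the first ball lifts exactly when the second lifts to $X$. Hence $\tanh\delta=R/\sqrt{1-R^2}$, which says that $w=-\log R$.

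The form $dd^c_a\log\|b\|_a$ descends to $\mathbb B$ and depends continuously on $[b]\in\mathbb P(A)$. By compactness of $\mathbb P(A)$ and homogeneity of $\mathbb B$, it is at most $C\omega$ for a single constant $C$. By (D), the continuous function

$$w+Cu=\sup_{b\neq0}\bigl(-\log R_b+Cu-\log\|b\|_a\bigr)$$

is a supremum of plurisubharmonic functions. It is therefore plurisubharmonic.

(b) The lift of the ball of radius $\delta(x)$ fails to extend at some boundary point. Along the radius to that point, $\delta$ decreases at unit speed. So $|\operatorname{grad}\delta|=1$ almost everywhere, and $|\operatorname{grad}w|=g(w)$, where $g$ is $|dw/d\delta|$ expressed as a function of $w$. This function is smooth and positive on $(w_0,\infty)$, where $w_0=\frac12\log2$, and $g(w)\sim e^w$ as $w\to\infty$.

By (a), $\Delta w\ge-C_1$ weakly, for a constant $C_1>0$. Put

$$\chi(w)=\int_{w_0}^w\exp\Bigl(-C_1\int_r^\infty g^{-2}\Bigr)dr.$$

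Then $0<\chi'\le1$ and $\chi''g^2=C_1\chi'$. Testing $\Delta w\geq -C_1$ against $\chi'(w)$ times a nonnegative test function gives, weakly,

$$\Delta\chi(w)\ge\chi''(w)g(w)^2-C_1\chi'(w)=0.$$

Finally, $\chi(w)$ is a strictly monotone function of $\delta$, and $\delta$ is nowhere locally constant. ∎

Let $j:\widetilde{V^\circ}\to X$ be a holomorphic lift of $[f]$. By (1) it is constant along the orbits of $E$. So if $\delta\circ j$ is $\Gamma$-invariant, it descends to $M$.

**Proposition 4.2.** *Let $X$ be a Stein Riemann domain over $\mathbb B$, and let $j$ be a lift of $[f]$ with $\delta\circ j$ invariant under $\Gamma$. Suppose that $\delta\circ j$ is bounded away from $0$ near every point of each $H^\circ$, and near almost every point of $D_L$ for each special line $L$. Then $X\to\mathbb B$ is an isomorphism.*

*Proof.* Suppose not, and regard the functions $w$ and $v$ of Lemma 4.1 as functions on $M$. On $V^\circ$ the function $w+Cu$ is plurisubharmonic, and it is bounded near every point of each $H^\circ$. By (E) it extends to $V$, so it is bounded above on the unit sphere. That is,

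$$w\le C'+C\log|h(E,E)|\qquad\text{for }|z|=1.$$

The matrix of $h$ satisfies $dh=-h\Omega-\Omega^*h$. Over a chart of $Y$, lifted holomorphically to $V\setminus\{0\}$, the form $\Omega$ has logarithmic poles. Gronwall's inequality along the radii of the coordinates $t_1,\dots,t_k$ gives $\log\|h\|\le C\rho$.

Hence $0\le v\le w\le C\rho$. By Proposition 3.1, $v$ is constant, contradicting Lemma 4.1(b). ∎

## 5. Proof of the theorem

We first lift the action of $G$. The points of $\widetilde{V^\circ}$ can be viewed as the germs $\varphi$ of branches of $f$. Suppose for the moment that $G$ denotes the group generated by $G_0$ and by the $G_L$ of hyperplanes and special lines. Step 2 will show that this is the whole Schwarz symmetry group.

For $g\in G$, the germ $\varphi\circ g^{-1}$ is again a branch of $f$. By analytic continuation it suffices to check this on one germ for each generator. For hyperplanes and special lines it follows from Lemma 2.2. The group $G_0$ is generated by $e^{2\pi i/c}$, and by (1) continuation along the path $e^{2\pi i\theta/c}z$, $0\le\theta\le1$, multiplies $f$ by $e^{2\pi i\theta}$.

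Thus $G$ acts on $\widetilde{V^\circ}$, commutes with $\Gamma$, and leaves $f$ invariant. The action extends to $\widetilde{V^f}$.

### Step 1. The global inverse

Let $I=(I_1,\dots,I_m)$ be homogeneous generators of $\mathbb C[V]^G$ of positive degree. They embed $G\backslash V$ as a closed normal subvariety of $\mathbb C^m$. Since $G_0\subset G$, the numbers $k_l=\deg(I_l)/c$ are integers, and they are negative by (5).

Each $\tilde z\in\widetilde{V^\circ}$ defines a germ $\Phi=I\circ f^{-1}$ at $f(\tilde z)$, whose $l$-th component is homogeneous of degree $k_l$. So the $a_0^{-k_l}\Phi_l$ are germs of functions on $\mathbb B$. As $\tilde z$ varies, these germs are continuations of one another.

Let $X$ be their domain of meromorphic existence over $\mathbb B$, which is Stein by (D). Let $j(\tilde z)\in X$ be the germ defined by $\tilde z$. The group $\Gamma$ acts on $X$ by $\Phi\mapsto\Phi\circ\gamma^{-1}$, and $j$ is equivariant. So $\delta\circ j$ is invariant.

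Let $L$ be a hyperplane or a special line. Since $G_L\subset G$, the function $I(x+\tau^qy)$ is holomorphic in $(\sigma,s)$. We have

$$\Phi_l(\hat f)=\begin{cases}I_l(x+\tau^qy)&\text{for a hyperplane},\\ \sigma^{k_l}I_l(x+\tau^qy)&\text{for a special line}.\end{cases}\tag{8}$$

By Lemma 2.2, this continues $\Phi$ to a full neighbourhood of $F_e(0,s)$, holomorphically in the first case and meromorphically in the second. So $j$ extends continuously to $\tau=0$, and $\delta\circ j$ is bounded away from $0$ there.

Proposition 4.2 gives $X=\mathbb B$. Therefore **$\Phi$ is a single-valued, $\Gamma$-invariant meromorphic map on $\mathbb L$.** It is holomorphic at the values of $f$, and

$$\Phi\circ f=I.\tag{9}$$

In particular $\Gamma$ is discrete. Indeed, $\Phi$ is injective on some open set. So any $\gamma\in\Gamma$ close enough to $1$ fixes a smaller open set pointwise, and equals $1$.

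### Step 2. The Schwarz condition

Let $L\neq0$ be irreducible with $\kappa_L\ne1$. In the notation of §2, restrict $y$ to an affine hyperplane not through $0$, and choose a linear form $\ell$ with $\ell(F_1)\neq0$. By (4),

$$\tau'=\tau\,\ell(F_1)^{1/p},\qquad F_0,\qquad F_1/\ell(F_1)$$

are local coordinates in place of $(\tau,x,y)$. In these coordinates $f=F_0+\tau'^{\,p}F_1/\ell(F_1)$.

For $\zeta^p=1$, let $\theta$ multiply $\tau'$ by $\zeta$ and fix the other new coordinates. Then $f\circ\theta=f$ and

$$\theta(\tau,x,y)=\bigl(\zeta\tau+O(\tau^2),\ x+O(\tau),\ y+O(\tau)\bigr).$$

By (9), the points $z=x+\tau^qy$ and $z\circ\theta$ always lie in the same $G$-orbit. As $G$ is finite, the identity theorem gives a single $g\in G$ with $z\circ\theta=gz$.

Setting $\tau=0$ shows that $g$ fixes $L$ pointwise. Being unitary, it preserves $L^\perp$. Taking $L^\perp$-components, dividing by $\tau^q$ and setting $\tau=0$ gives $gy=\zeta^qy$. Since $p$ and $q$ are coprime, $G_L\subset G$.

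This proves assertion 1, and shows that $G$ is the Schwarz symmetry group.

### Step 3. The poles

Let $Z\subset\mathbb L$ be the union of the polar sets of the $\Phi_l$. It is a hypersurface, possibly empty, invariant under $\Gamma$ and under scaling.

For a special line, some $I_l(x)$ in (8) is nonzero, and $k_l<0$. So $Z$ contains an open piece of every special hyperplane. Each special hyperplane therefore meets $\mathbb L$ in an irreducible component of $Z$, and the special hyperplanes are locally finite.

Let $Z'$ be the union of the other components. Apply Proposition 4.2 a second time, to the Stein domain $X=\mathbb B\setminus\mathbb P(Z')$ and $j=[f]$. Its hypotheses hold:

* Along $H^\circ$, the limits of $f$ avoid $Z$, by (8).
* Along a special line, $s\mapsto F_1(0,s)$ is a submersion to a special hyperplane, so it avoids $Z'$ for almost every $s$.

Hence $Z'=\emptyset$. So $\mathbb L^-=\mathbb L\setminus Z$ is Stein, and $\Phi:\mathbb L^-\to G\backslash V$ is holomorphic.

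By Lemma 2.1, $V^f$ contains every $H^\circ$, and $f$ extends over these sets with values in $\mathbb L^-$. By (E), it extends to a holomorphic map $f:\widetilde{V^f}\to\mathbb L^-$, which still satisfies (9).

### Step 4. The quotients

We first check that $\Gamma$-invariant holomorphic functions on $\mathbb L$ separate orbits. The Jacobian of $\gamma$ at $[a]\in\mathbb B$ has modulus $|a_0/(\gamma a)_0|^{n+1}$. Since $\Gamma$ acts properly discontinuously and $\mathbb B$ has finite Euclidean volume, the mean value inequality shows that $\sum_\gamma|(\gamma a)_0|^{-2n-2}$ converges locally uniformly.

The map $\xi(a)=(1/a_0,\,a'/a_0^2)$ is injective, and $0<|\xi(a)|\le\sqrt2/|a_0|$. So for any polynomial $Q$ vanishing to order at least $2n+2$ at the origin,

$$\Theta(a)=\prod_{\gamma\in\Gamma}\bigl(1-Q(\xi(\gamma a))\bigr)$$

is holomorphic and invariant. Given $b\notin\Gamma a$, consider the affine space of such $Q$ of degree at most $2n+3$ with $Q(\xi(a))=1$. Each equation $Q(\xi(\gamma b))=1$ defines a proper affine subspace of it. Avoiding these countably many subspaces gives $\Theta(a)=0\neq\Theta(b)$.

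The function $\Theta\circ f$ descends to a $G$-invariant function on $V^f$. It extends to $V$, since $V\setminus V^f$ has codimension at least two. Thus $\Theta\circ f=\Theta'\circ I$ for a holomorphic function $\Theta'$ on $G\backslash V$. By (9) and the identity theorem, $\Theta=\Theta'\circ\Phi$ on $\mathbb L^-$.

So $\Phi$ separates $\Gamma$-orbits. By (E) it induces an open embedding
$$\Gamma\backslash\mathbb L^-\hookrightarrow G\backslash V,$$
and by (9) the image contains $G\backslash V^f$.

Conversely, suppose that $I(x)=\Phi(a)$. Choose a neighbourhood $B\subset\mathbb L^-$ of $a$ that is stable under the finite group $\Gamma_a$ and disjoint from its other translates. Choose a small ball $W$ around $x$ with $I(W)\subset\Phi(B)$. Then $f$ maps each component of the preimage of $W\cap V^\circ$ into a single translate of $B$. The stabilizer of that component, which is the local holonomy group at $x$, is therefore finite. So $x\in V^f$.

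This proves assertion 4.

### Step 5. Conclusion

By assertion 4, the equivariant map $f:G\backslash\widetilde{V^f}\to\mathbb L^-$ is surjective, and each fibre lies in one $\Gamma$-orbit. So its fibres are discrete, and it is open by (E). It is injective over the dense set of points with trivial $\Gamma$-stabilizer.

If two points had the same image, disjoint neighbourhoods of them would have overlapping open images, and the overlap would meet this dense set. Hence $f$ is injective, and it is an isomorphism by (E). Together with Step 3, this proves assertion 2.

It follows that $[f](\widetilde{V^\circ})$ has full measure in $\mathbb B$. By Proposition 3.1,
$$\operatorname{vol}(\Gamma\backslash\mathbb B)\le\operatorname{vol}(M)<\infty.$$
The group $\mathrm U(h)$ acts transitively on $\mathbb B$ with compact stabilizers, so the discrete group $\Gamma$ has finite covolume. This proves assertion 3.

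Finally, by (1) the isomorphism in assertion 4 matches scaling orbits, so $\mathbb P(G\backslash V^f)\cong\Gamma\backslash\mathbb B^-$. Removing a locally finite union of complex hyperplanes does not change the path metric of $\mathbb B$, so the completion is $\Gamma\backslash\mathbb B$. ∎
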